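\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bp}{\mathbf p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}

\title{Precision tests of bulk entanglement:\\ $AdS_3$ vectors at finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Faulkner-Lewkowycz-Maldacena formula reproduces the entanglement entropy of the dual CFT at order $G_N^0$ for an interval of any length, in any finite superposition of single-particle states of the massive Chern-Simons field in $AdS_3$. The only dynamical input from the CFT is the factorization of correlators at large central charge. Previous agreement covered two terms of the short interval expansion for one tower of states. We find all Bogoliubov coefficients in closed form, express each order of the expansion as a convergent integral, and bound the error of truncating it. In the massless limit the holomorphic states reproduce the full entropy of the $U(1)$ current, while the remaining descendants reproduce that of a massless scalar. At large mass we determine the exponential decay rate of the relative entropy of the primary. This rate is non-analytic when the interval covers a fraction $x_c\approx0.14$ of the circle.
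\end{abstract}

\section{Introduction}

Holography relates the entanglement entropy of a boundary region $A$ to the area of a minimal surface $\gamma_A$ \cite{RT}. At the next order in Newton's constant, Faulkner, Lewkowycz and Maldacena (FLM) \cite{FLM} added the entropy of the bulk fields in the region $\Sigma_A$ enclosed by $A$ and $\gamma_A$,
\begin{equation}
S_{EE}(A)=\frac{{\rm Area}(\gamma_A)}{4G_N}+S^{EE}_{\rm bulk}(\Sigma_A).
\end{equation}
In \cite{JLMS} this was recast as the equality of bulk and boundary relative entropies. Both statements rest on the gravitational path integral. It is therefore valuable to confirm them where the two sides can be defined independently.

Single-particle states provide such examples. Scalars in $AdS_3$ were studied in \cite{BIL,CDD}, and photons and gravitons in higher dimensions in \cite{CL,CLP}. In these tests the relative entropy, which is the part of the answer not fixed by symmetry, was compared at its first non-vanishing order in the size of the region. The obstacle to going further is that the R\'enyi entropies are hafnians, whose continuation in the replica index is unknown for general conformal dimension \cite{BC}. A test at finite interval is available for pure Chern-Simons theory \cite{BIK}, which has no propagating degree of freedom.

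Bhat, David and Dutta \cite{BDD} considered the Chern-Simons field of mass $M>0$, dual to a primary $\cO$ with
\begin{equation}
(h,\bar h)=\Big(1+\frac M2,\frac M2\Big),\qquad \Delta=h+\bar h=M+1 .
\end{equation}
For the primary state and an interval of length $2\theta=2\pi x$ on the unit circle, they obtained on both sides the vacuum-subtracted entropy
\begin{equation}\label{old}
S(A)=2\Delta(1-\theta\cot\theta)-\frac{\Gamma(\frac32)\Gamma(2\Delta+1)}{\Gamma(2\Delta+\frac32)}\,\theta^{4\Delta}+\cdots ,
\end{equation}
with similar agreement for the holomorphic descendants. They noticed that these terms become those of the $U(1)$ current as $M\to0$. They also asked why this happens, since the entropy in \cite{BIK} comes from edge modes, whereas their own edge modes do not contribute.

In this paper we remove the restrictions to short intervals and to special states. We assume locality and large $c$ factorization in the CFT, as stated in section \ref{sec:cft}. As in \cite{CDD,BDD}, the homogeneous part of the back-reaction is fixed by matching the boundary stress tensor. Our main result is that for every $M>0$, every finite superposition of single-particle states and every $0<x<1$,
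\begin{equation}\label{main}
\lim_{c\to\infty}S(A)=\frac{\delta{\rm Area}(\gamma_A)}{4G_N}+S_{\rm bulk}(\Sigma_A),
\end{equation}
where both entropies are vacuum-subtracted. The derivation uses neither replicas nor an expansion in $x$.

We then evaluate the common value. It has the form $\delta K-D$, where $\delta K$ is the change in modular energy and $D$ is the relative entropy. We give explicit integrals $D_k=O(x^{2k\Delta})$ such that, for every integer $N\ge1$,
\begin{equation}\label{bound}
0\le D-\sum_{k=2}^{2N-1}D_k\le 2N\,D_{2N},\qquad x<\frac1{2N}.
\end{equation}
For the primary, (\ref{old}) is extended to
\begin{align}\label{new}
S(A)={}&2\Delta(1-\theta\cot\theta)
-\frac{\Gamma(\frac32)\Gamma(2\Delta+1)}{2\,\Gamma(2\Delta+\frac32)}\sin^{4\Delta}\theta
\Big[1+{}_2F_1\big(2\Delta,2\Delta+1;2\Delta+\tfrac32;\sin^2\theta\big)\Big]\nonumber\\
&+\frac{2^{6\Delta+1}\,\Gamma(\Delta+\frac12)^3}{3\pi\,\Gamma(3\Delta+\frac32)}\sin^{6\Delta}\theta+O(\theta^{6\Delta+2}).
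\end{align}

Two limits can be treated at finite interval. As $M\to0$, the FLM entropy of the primary converges for every $x$ to the entropy of the current, whose value is known \cite{ELC,RC}:
\begin{equation}\label{digamma}
\lim_{M\to0}S(A)=-2\Big[\log(2\sin\theta)+\Psi\Big(\frac1{2\sin\theta}\Big)+\sin\theta\Big].
\end{equation}
Here $\Psi$ is the digamma function. As $M\to\infty$ with $\theta<\pi/2$, the relative entropy of the primary obeys
\begin{equation}\label{rate}
-\lim_{M\to\infty}\frac{\log D}{\Delta}=
\begin{cases}4\log\cot\theta, & \theta\le\theta_c,\\ 2\pi y_*(\theta), & \theta>\theta_c,\end{cases}
\qquad \pi\tan\theta_c=2\log\cot\theta_c ,
\end{equation}
with $y_*$ defined below (\ref{gdef}). The transition is at $x_c=\theta_c/\pi\approx0.14$.

Several of our tools come from earlier work. The relation between area and modular energy is the first law argument of \cite{FGHMV,JLMS}. Faulkner and Li \cite{FL} characterized complementary recovery at large $N$ by an asymptotic equality of relative entropies, for an axiomatic class of codes. Our continuity argument is in the same spirit. What we add is a tail estimate that derives the convergence for the states at hand from their correlators alone. Perturbation theory for the relative entropy was developed in \cite{SU}. On the CFT side, descendant and cubic terms of the short interval expansion are analysed in \cite{LMSSW}, and the cubic coefficient also occurs in the tripartite information \cite{ABC}. For matrices, the case $N=1$ of (\ref{bound}) is in \cite{GR}, and the lower bound for $N=2$ is in \cite{BHT}.

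Section \ref{sec:cft} establishes the large $c$ limit of the CFT entropy. Section \ref{sec:modes} obtains the Bogoliubov coefficients, and section \ref{sec:area} the shift in the minimal area. Section \ref{sec:bulk} completes the derivation of (\ref{main}) and develops the short interval expansion. Section \ref{sec:limits} treats light and heavy vectors, and section \ref{sec:concl} concludes. The appendices contain the proofs of (\ref{bound}) and (\ref{rate}) and the cubic integral.

\section{Entanglement entropy of a finite interval in CFT}\label{sec:cft}

Consider a sequence of unitary CFTs on the cylinder with $c\to\infty$, each containing a Hermitian primary $\cO$ of weights $(h,\bar h)$. Set $v=t-\varphi$ and $\bar v=t+\varphi$, and normalize $\cO$ by
\begin{equation}\label{modesum}
\cO(v,\bar v)|0\rangle=\sum_{l,\bar l\ge0}\sqrt{\frac{(2h)_l(2\bar h)_{\bar l}}{l!\,\bar l!}}\;e^{i(h+l)v+i(\bar h+\bar l)\bar v}\,|l,\bar l\rangle .
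\end{equation}
Here $|l,\bar l\rangle\propto L_{-1}^l\bar L_{-1}^{\bar l}|h,\bar h\rangle$ has unit norm. We study a normalized finite sum $|\psi\rangle=\sum\psi_{l\bar l}|l,\bar l\rangle$ on the interval $A=(-\theta,\theta)$ at $t=0$. Inside norms we write $\Omega$ for the vacuum. We make two assumptions.
\begin{itemize}
\item[(i)] \emph{Locality.} The causal diamond of $A$ carries a von Neumann algebra $\fA$, with the vacuum cyclic and separating. Its commutant $\fA'$ is the algebra of the complementary diamond. Fields smeared in one diamond commute with the algebra of the other.
\item[(ii)] \emph{Factorization.} As $c\to\infty$, the Wightman functions of $\cO$ converge, as distributions on the cylinder, to sums of Wick contractions.
\end{itemize}

The cutoff-independent definition of the vacuum-subtracted entropy is \cite{Casini}
\begin{equation}\label{Sdef}
S(A)=\delta K-D,\qquad
\delta K=2\pi\int_{-\theta}^{\theta}d\varphi\,\frac{\cos\varphi-\cos\theta}{\sin\theta}\,\delta\langle T_{tt}\rangle ,
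\end{equation}
where $D$ is the relative entropy of $\psi$ with respect to the vacuum on $\fA$. Matrix elements of $L_n$ between global descendants do not involve $c$, so neither does $\delta K$. For $|l,\bar l\rangle$ it equals $2(\Delta+l+\bar l)(1-\theta\cot\theta)$. Our task is to control $D$.

\subsection{States in the Rindler basis}\label{sec:basis}

The diamond is covered by coordinates $u,\bar u\in\mathbb R$. With $z=e^{iv}$,
\begin{equation}\label{umap}
e^u=\frac{\sin\frac{\theta+v}2}{\sin\frac{\theta-v}2}=e^{i(\pi-\theta)}\frac{1-e^{i\theta}z}{1-e^{-i\theta}z},\qquad
\frac{du}{dv}=\frac{2z\sin\theta}{(1-e^{i\theta}z)(1-e^{-i\theta}z)},
\end{equation}
and likewise for the barred variables. The field $\cO_R=(dv/du)^h(d\bar v/d\bar u)^{\bar h}\cO$ has two-point function $(2i\sinh\frac u2)^{-2h}(2i\sinh\frac{\bar u}2)^{-2\bar h}$. We will use
\begin{equation}\label{wdef}
w_h(p)=\frac{|\Gamma(h+ip)|^2}{2\pi\,\Gamma(2h)},\qquad
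\int dp\,w_h(p)\,e^{\kappa p}=\Big(2\cos\frac\kappa2\Big)^{-2h},\quad|{\rm Re}\,\kappa|<\pi .
\end{equation}
Write $\bp=(p,\bar p)$, $\omega=p+\bar p$ and $W(\bp)=w_h(p)w_{\bar h}(\bar p)$. By (\ref{wdef}), the two-point function is reproduced by
\begin{equation}\label{Ovec}
\cO_R(u,\bar u)|0\rangle=\int d^2p\,\sqrt{W e^{\pi\omega}}\;e^{ipu+i\bar p\bar u}\,|\bp\rangle,\qquad\langle\bp|\bp'\rangle=\delta^2(\bp-\bp').
\end{equation}
This identifies the global conformal family of $\cO$ with $L^2(\mathbb R^2)$. The vacuum modular operator acts there as $e^{-2\pi\omega}$.

Both (\ref{modesum}) and (\ref{Ovec}) continue analytically to $|z|<1$, with $z=0$ at $u=i(\pi-\theta)$. We compare powers of $z$ using the generating function of the Meixner-Pollaczek polynomials \cite{DLMF},
\begin{equation}
(1-e^{i\theta}z)^{-h+ip}(1-e^{-i\theta}z)^{-h-ip}=\sum_lP^{(h)}_l(p;\theta)\,z^l .
\end{equation}
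The wave function $\psi(\bp)=\langle\bp|\psi\rangle$ is then
\begin{equation}\label{wave}
\psi(\bp)=(2\sin\theta)^\Delta e^{(\theta-\frac\pi2)\omega}\sqrt W\,\sum_{l,\bar l}\psi_{l\bar l}\sqrt{\frac{l!\,\bar l!}{(2h)_l(2\bar h)_{\bar l}}}\;P^{(h)}_l(p;\theta)\,P^{(\bar h)}_{\bar l}(\bar p;\theta).
\end{equation}
For the primary the sum equals one, and (\ref{wdef}) gives
\begin{equation}\label{Zdef}
Z(\kappa)\equiv\int d^2p\,e^{\kappa\omega}|\psi(\bp)|^2=\left[\frac{\sin\theta}{\sin(\theta+\kappa/2)}\right]^{2\Delta}.
\end{equation}

\subsection{Variational formulae for the relative entropy}

We recall the definition of $D$ \cite{Araki}. Let $\mathsf S$ be the closure of the map $X\Omega\mapsto X^\dagger\psi$ for $X\in\fA$. Its adjoint is the closure of $Y\Omega\mapsto Y^\dagger\psi$ for $Y\in\fA'$. If $\mu$ is the spectral measure of $\mathsf S^\dagger\mathsf S$ in the vacuum, then $\int d\mu=\int\lambda\,d\mu=1$ and $D=\int\lambda\log\lambda\,d\mu(\lambda)$. Equivalently,
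\begin{equation}\label{DQ}
D=\int_0^\infty\frac{ds}s\Big[Q(s)-\frac1{1+s}\Big],\qquad Q(s)=\int\frac{\lambda^2}{s+\lambda}\,d\mu(\lambda).
\end{equation}
Jensen's inequality gives $(1+s)^{-1}\le Q(s)\le1$.

The function $Q$ obeys two complementary variational principles, of the type used by Kosaki \cite{Kosaki}:
\begin{align}
Q(s)&=\inf_{Y\in\fA'}\big\{\|\psi-Y\Omega\|^2+s^{-1}\|Y^\dagger\psi\|^2\big\},\label{varY}\\
1-Q(s)&=\inf_{X\in\fA}\big\{\|\psi-X^\dagger\psi\|^2+s\|X\Omega\|^2\big\}.\label{varX}
\end{align}
To prove them, regard pairs of vectors $(\xi,\eta)$ as a real Hilbert space with squared norm $s\|\xi\|^2+\|\eta\|^2$. Let $\mathcal G$ be the closure of the pairs $(X\Omega,X^\dagger\psi)$, and $\mathcal G'$ the closure of the pairs $(-s^{-1}Y^\dagger\psi,Y\Omega)$. The form of $\mathsf S^\dagger$ says that these subspaces are orthogonal complements. The two infima are the squared distances from the unit vector $(0,\psi)$ to $\mathcal G'$ and to $\mathcal G$, so they add up to one. Since $(\Omega,\psi)\in\mathcal G$, the second is also the squared distance from $(\Omega,0)$ to $\mathcal G$. By the spectral theorem this is
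\begin{equation}
\inf_\xi\big\{s\|\Omega-\xi\|^2+\|\mathsf S\xi\|^2\big\}=\int\frac{s\lambda}{s+\lambda}\,d\mu=1-Q(s).
\end{equation}

Unbounded trial operators are also allowed. If $X$ is a polynomial in fields smeared in the diamond, assumption (i) makes $(X\Omega,X^\dagger\psi)$ orthogonal to $\mathcal G'$, so this pair lies in $\mathcal G$. The same argument applies to $Y$.

\subsection{The large $c$ limit}\label{sec:largec}

Let $Q_\infty$ and $D_\infty$ refer to the generalized free field defined by the limiting correlators. Section \ref{sec:modes} shows, independently of the present argument, that its algebras for the two diamonds are commutants of each other. Thus (\ref{varY}) and (\ref{varX}) hold for it too. Polynomials suffice to approach its infima, because Weyl operators generate the algebras and their exponential series converge on $\Omega$ and $\psi$.

By (\ref{modesum}), $\psi=\cO(g)\Omega$ for a smooth compactly supported $g$ that is independent of $c$. For a fixed trial polynomial, the expressions in braces are therefore finite sums of smeared Wightman functions, and they converge by (ii). It follows that $\limsup Q_c\le Q_\infty$ and $\limsup(1-Q_c)\le1-Q_\infty$. Hence
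\begin{equation}\label{pointwise}
Q_c(s)\to Q_\infty(s)\qquad\text{for every }s>0 .
\end{equation}

This alone gives only $\liminf D_c\ge D_\infty$. We must exclude a contribution to (\ref{DQ}) that escapes to $s=\infty$ as $c$ grows.

\subsection*{A uniform bound at large $s$}

Let $u',\bar u'$ and $\cO_L$ be the coordinates and field of section \ref{sec:basis} for the complementary diamond, for which $\theta\to\pi-\theta$. The state $\psi$ is a finite sum of derivatives of $\cO_L(u_0,\bar u_0)\Omega$ at $u_0=\bar u_0=i\theta$. For $0<\epsilon\le1$, define $Y_\epsilon$ by applying the same sum of derivatives to
\begin{equation}
\int_{\mathbb R^2}\frac{du'\,d\bar u'}{4\pi\epsilon}\;e^{-[(u'-u_0)^2+(\bar u'-\bar u_0)^2]/4\epsilon}\;\cO_L(u',\bar u') .
\end{equation}
By (\ref{Ovec}), $Y_\epsilon\Omega$ is obtained from $\psi$ by multiplying its wave function by $e^{-\epsilon(p'^2+\bar p'^2)}$, where $p',\bar p'$ are conjugate to $u',\bar u'$. Therefore $\|\psi-Y_\epsilon\Omega\|\le C\epsilon$. Here and below, $C$ is independent of $c$, $\epsilon$ and $s$.

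Now write $Y_\epsilon=\cO(f_\epsilon)$ on the cylinder. Each derivative with respect to $v$ brings a factor $du'/dv=O(\cosh u')$, which the Gaussian dominates. So $f_\epsilon$ is smooth and vanishes to all orders at the edge of the diamond, which makes $Y_\epsilon$ an allowed trial operator. The imaginary shift of the Gaussian costs a factor $e^{\theta^2/2\epsilon}$, and $\theta^2/2<5$. Each derivative of $f_\epsilon$ is therefore $O(e^{5/\epsilon})$.

By the Banach-Steinhaus theorem, a convergent sequence of distributions is uniformly bounded, on a compact set, in terms of finitely many derivatives of the test function. Applied to the four-point function, this gives $\|Y_\epsilon^\dagger\psi\|^2\le Ce^{10/\epsilon}$. Choosing $\epsilon=20/\log s$ in (\ref{varY}), we find
\begin{equation}\label{tail}
Q_c(s)\le\frac C{\log^2s}+\frac C{\sqrt s},\qquad s\ge e^{20}.
\end{equation}
The right side is integrable against $ds/s$. For smaller $s$ the integrand of (\ref{DQ}) lies between $0$ and $1$. Dominated convergence now gives, for every interval,
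\begin{equation}\label{cftlimit}
\lim_{c\to\infty}S(A)=\delta K-D_\infty .
\end{equation}

\section{Massive Chern-Simons theory in the Rindler wedge}\label{sec:modes}

We now identify the limiting algebra with that of the bulk field in the entanglement wedge. We set the $AdS$ radius to one and follow the conventions of \cite{BDD}:
\begin{gather}
S=-\int d^3x\sqrt{-g}\,\big(\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu A_\lambda+MA_\mu A^\mu\big),\qquad
\epsilon^{\mu\nu\lambda}\partial_\nu A_\lambda=-MA^\mu,\label{action}\\
T_{\mu\nu}=2M:\!\big(A_\mu A_\nu-\tfrac12g_{\mu\nu}A^2\big)\!:\,.
\end{gather}
The global metric and the metric of the wedge are
\begin{equation}
ds^2=-(1+r^2)dt^2+\frac{dr^2}{1+r^2}+r^2d\varphi^2=-(\rho^2-1)d\tau^2+\frac{d\rho^2}{\rho^2-1}+\rho^2d\chi^2 .
\end{equation}
The surface $\gamma_A$ is at $\rho=1$. On the boundary $u=\tau-\chi$ and $\bar u=\tau+\chi$.

We take two results from the canonical quantization in \cite{BDD}. First, the single-particle states $a^\dagger_{m,n}|0\rangle$ form the representation with weights $(h,\bar h)$. They correspond to $|l,\bar l\rangle$ with $m=l-\bar l+1$ and $2n+|m|=l+\bar l+1$. The lowest normalized mode has
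\begin{equation}\label{lowest}
A_t-A_\varphi=\sqrt{\frac{M+1}\pi}\,\frac{r\,e^{-ihv-i\bar h\bar v}}{(1+r^2)^{\Delta/2}} .
\end{equation}
Second, the field in the wedge is expanded in oscillators with $[b_{\omega q},b^\dagger_{\omega'q'}]=4\pi^2\delta(\omega-\omega')\delta(q-q')$, and
\begin{gather}
\lim_{\rho\to\infty}\rho^M(A_\tau-A_\chi)=\int_{\omega>0}\frac{d\omega\,dq}{4\pi^2}\,N_{\omega q}\,b_{\omega q}\,e^{-i\omega\tau+iq\chi}+{\rm h.c.},\label{rindler}\\
N_{\omega q}^2=\frac{\sinh\pi\omega}{\pi M\,\Gamma(M)^2}\,\big|\Gamma(h+ip)\,\Gamma(\bar h+i\bar p)\big|^2,\qquad p=\frac{\omega+q}2,\quad\bar p=\frac{\omega-q}2 .
\end{gather}

\subsection*{Bogoliubov coefficients}

The boundary value $\sqrt{\pi/(M+1)}\,\lim r^M(A_t-A_\varphi)$ is linear in oscillators and transforms with weights $(h,\bar h)$. By (\ref{lowest}) it has the normalization (\ref{modesum}). It is thus the generalized free field $\cO$ of section \ref{sec:largec}.

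Near the boundary $\rho/r=(\frac{dv}{du}\frac{d\bar v}{d\bar u})^{1/2}$ and $A_u=\frac{dv}{du}A_v$. So $\cO_R$ is $\sqrt{\pi/(M+1)}$ times (\ref{rindler}). In terms of $b_\bp=b_{\omega q}/(\sqrt2\pi)$, which obey $[b_\bp,b^\dagger_{\bp'}]=\delta^2(\bp-\bp')$,
\begin{equation}\label{Ob}
\cO_R(u,\bar u)=\int_{\omega>0}d^2p\,\sqrt{2W\sinh\pi\omega}\;\big(b_\bp\,e^{-ipu-i\bar p\bar u}+{\rm h.c.}\big).
\end{equation}
Comparison with (\ref{Ovec}) gives
\begin{equation}\label{AW}
b^\dagger_\bp|0\rangle=\sqrt{1+n_\omega}\,|\bp\rangle,\qquad b_\bp|0\rangle=\sqrt{n_\omega}\,|{-\bp}\rangle,\qquad n_\omega=\frac1{e^{2\pi\omega}-1}.
\end{equation}
The Bogoliubov coefficients of any state, at any interval length, then follow from (\ref{wave}):
\begin{equation}\label{bogo}
\alpha^*_\bp=\langle0|b_\bp|\psi\rangle=\sqrt{1+n_\omega}\;\psi(\bp),\qquad
\beta_\bp=-\langle0|b^\dagger_\bp|\psi\rangle=-\sqrt{n_\omega}\;\psi(-\bp).
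\end{equation}
For $\bar l=0$ and $\theta\to0$ these reduce to the coefficients used in \cite{BDD}.

\subsection*{The wedge algebra and edge modes}

The coefficient in (\ref{Ob}) never vanishes. Smearing $\cO$ over the diamond therefore generates exactly the algebra of the $b_\bp$, which is the algebra of the bulk field in the wedge. The states also coincide, so the bulk relative entropy is
\begin{equation}\label{DD}
D_{\rm bulk}=D_\infty .
\end{equation}

Equation (\ref{AW}) is an Araki-Woods representation \cite{ArakiWoods}. Its centre is trivial, and its commutant is generated by the mirror oscillators of the thermofield double, which are the modes of the opposite wedge. By (\ref{Ob}) for that wedge, they are generated by $\cO$ in the complementary diamond. This is the property used in section \ref{sec:largec}.

The same facts dispose of edge modes for all states and intervals. There is no centre to sum over. Moreover $\psi(\bp)$ has unit norm in $L^2(\mathbb R^2)$, so no weight is left for a separate sector at $\omega=0$.

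\section{Shift in the minimal area}\label{sec:area}

A general superposition breaks rotational symmetry, so we do not solve for the back-reacted metric. The area follows instead from the Hamiltonian constraint, as in \cite{FGHMV}.

The background slice $t=0$ is the hyperbolic plane and has no extrinsic curvature. Let $\delta g_{ij}$ be the perturbation of its metric, $\delta g$ the trace, and $\varepsilon=\langle T_{tt}\rangle/(1+r^2)$ the energy density of the bulk field. The linearized constraint is
\begin{equation}\label{constraint}
\nabla^i\nabla^j\delta g_{ij}-\nabla^2\delta g+\delta g=16\pi G_N\,\varepsilon .
\end{equation}
The lapse of the boost $\partial_\tau$ is
\begin{equation}
\mathcal N=\sqrt{\rho^2-1}=\frac{r\cos\varphi-\sqrt{1+r^2}\cos\theta}{\sin\theta},\qquad\nabla_i\nabla_j\mathcal N=g_{ij}\mathcal N .
\end{equation}
Multiplying (\ref{constraint}) by $\mathcal N$, we obtain
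\begin{equation}\label{div}
\nabla_iU^i=16\pi G_N\,\mathcal N\varepsilon,\qquad
U^i=\mathcal N\big(\nabla_j\delta g^{ij}-\nabla^i\delta g\big)-\delta g^{ij}\nabla_j\mathcal N+\delta g\,\nabla^i\mathcal N .
\end{equation}

We integrate this over $\Sigma_A$. On $\gamma_A$ the lapse vanishes and its gradient is the inward unit normal. The outward flux there is minus the integral of the tangential component of $\delta g_{ij}$, which is $-2\,\delta{\rm Area}$.

Near infinity we use Fefferman-Graham gauge. The only spatial component is then $\delta g_{\varphi\varphi}\to8\pi G_N\,\delta\langle T_{tt}\rangle$, where $T_{tt}$ is now the boundary stress tensor. Matter corrects this limit by $O(r^{-2M})$. We match the boundary stress tensor to that of the CFT state. This is always possible: its Fourier modes $0,\pm1$ are the isometry charges of the particle, and the others can be adjusted by boundary gravitons.

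Since $\delta g\propto r^{-2}$ and $\mathcal N\propto r$, the normal component of $U$ tends to $2\mathcal N\delta g$. By (\ref{Sdef}), the flux at infinity is $8G_N\,\delta K$. Therefore
\begin{equation}\label{firstlaw}
\frac{\delta{\rm Area}(\gamma_A)}{4G_N}=\delta K-\delta K_{\rm bulk},\qquad\delta K_{\rm bulk}=2\pi\int_{\Sigma_A}\mathcal N\varepsilon .
\end{equation}

\subsection*{The bulk modular energy}

The modular Hamiltonian of the oscillators is $2\pi\int\omega\,b^\dagger b$. We must check that it agrees with $\delta K_{\rm bulk}$, with no extra term on $\gamma_A$. Both expectation values are quadratic forms in the smooth solution $\langle0|A_\mu|\psi\rangle$, so it suffices to compare them on real smooth solutions.

For the first order action (\ref{action}), the mode energy $\int\omega|b|^2$ is the on-shell value of the kinetic term. The field equations turn its density into
\begin{equation}
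A_\rho\partial_\tau A_\chi-A_\chi\partial_\tau A_\rho=\sqrt{-g}\;\varepsilon+\partial_\chi(A_\rho A_\tau)-\partial_\rho(A_\chi A_\tau).
\end{equation}
The boundary term vanishes on $\gamma_A$, where the vector $\partial_\tau$ is zero, and it is $O(r^{-2M})$ at infinity. Using (\ref{bogo}),
\begin{equation}\label{Kbulk}
\delta K_{\rm bulk}=2\pi\int_{\omega>0}d^2p\;\omega\big(|\alpha_\bp|^2+|\beta_\bp|^2\big)=\int d^2p\,\frac{2\pi\omega}{1-e^{-2\pi\omega}}\,|\psi(\bp)|^2 .
\end{equation}
Equations (\ref{wave}), (\ref{firstlaw}) and (\ref{Kbulk}) give the area shift of every state.

As a check, take the primary with $\theta<\pi/2$. We use $\frac{\pi\omega}{\sinh\pi\omega}=\int\frac{dy\,e^{2i\omega y}}{2\cosh^2y}$ together with (\ref{Zdef}), and expand in $\tan\theta$. This gives
\begin{equation}\label{Kprim}
\delta K_{\rm bulk}=\int\frac{dy\,Z(\pi+2iy)}{2\cosh^2y}
=\frac{\Gamma(\frac32)\Gamma(\Delta+1)}{\Gamma(\Delta+\frac32)}\tan^{2\Delta}\theta\;{}_2F_1\big(\Delta,\Delta+\tfrac12;\Delta+\tfrac32;-\tan^2\theta\big).
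\end{equation}
Then (\ref{firstlaw}) reproduces the full area shift computed in \cite{BDD} from the explicit back-reacted metric.

\section{Entanglement entropy of the bulk field}\label{sec:bulk}

\subsection{The FLM formula at finite interval}

The vacuum-subtracted bulk entropy is defined as in (\ref{Sdef}), by $S_{\rm bulk}=\delta K_{\rm bulk}-D_{\rm bulk}$. Adding (\ref{firstlaw}) and using (\ref{DD}),
\begin{equation}
\frac{\delta{\rm Area}(\gamma_A)}{4G_N}+S_{\rm bulk}(\Sigma_A)=\delta K-D_\infty .
\end{equation}
This equals the CFT result (\ref{cftlimit}), which establishes (\ref{main}). From now on $D$ denotes $D_\infty=D_{\rm bulk}$.

\subsection{The short interval expansion to all orders}

We derive the coefficients using density matrices. Appendix \ref{app:bound} justifies this by restricting to finitely many modes and taking a limit.

Let $\sigma$ be the vacuum density matrix of the wedge. By (\ref{AW}), $|\psi\rangle=\mathcal A|0\rangle$ with $\mathcal A$ linear in $b$ and $b^\dagger$. The excited density matrix is $\sigma+\delta\rho=\mathcal A\sigma\mathcal A^\dagger$, so
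\begin{equation}\label{Vdef}
\delta\rho=\sigma^{1/2}V\sigma^{1/2},\qquad V=B_+B_--\langle B_+B_-\rangle,\qquad B_+=B_-^\dagger=\sigma^{-1/2}\mathcal A\,\sigma^{1/2}.
\end{equation}
Define $\phi_+(\bp)=e^{\pi\omega/2}\psi(\bp)$ and $\phi_-(\bp)=\phi_+(-\bp)^*$. The vectors $B_\pm|0\rangle$ have wave functions $e^{\pi\omega/2}\phi_\pm$. The propagators are therefore
\begin{equation}\label{Gdef}
G_{\eta\eta'}(a)=\Tr\big[\sigma^{1-a}B_\eta\,\sigma^aB_{\eta'}\big]=\int d^2p\;e^{\pi\omega(1-2a)}\,\phi_{-\eta}^*\,\phi_{\eta'},\qquad\eta,\eta'=\pm .
\end{equation}
Since $w_h(p)$ falls as $e^{-\pi|p|}$ times a power, this integral converges absolutely for $x<{\rm Re}\,a<1-x$.

Let $F(\xi)$ be the relative entropy of $\sigma+\xi\,\delta\rho$ with respect to $\sigma$. Then $F(0)=F'(0)=0$ and $F(1)=D$. The resolvent representation of the logarithm gives, for $k\ge2$,
\begin{equation}\label{Fk}
F^{(k)}(\xi)=(-1)^k(k-1)!\int_0^\infty ds\,\Tr\Big[\big(\delta\rho\,(\sigma+\xi\,\delta\rho+s)^{-1}\big)^k\Big].
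\end{equation}
We set $D_k=F^{(k)}(0)/k!$. In each of the $k$ factors we insert
\begin{equation}
\frac\sigma{\sigma+s}=\int_{{\rm Re}\,a=1/k}\frac{da}{2\pi i}\,\frac\pi{\sin\pi a}\Big(\frac\sigma s\Big)^a .
\end{equation}
The integral over $s$ imposes $a_1+\dots+a_k=1$, and leaves
\begin{equation}\label{Dk}
D_k=\frac{(-1)^k}k\int_{{\rm Re}\,a_j=1/k}\ \prod_{j=1}^{k-1}\frac{da_j}{2\pi i}\ \prod_{j=1}^k\frac\pi{\sin\pi a_j}\;C_k,\qquad
C_k=\Tr\big[V\sigma^{a_1}\cdots V\sigma^{a_k}\big].
\end{equation}
By Wick's theorem, $C_k$ is a sum over pairings of the $2k$ operators $B_\pm$, with no pair inside a single $V$. A pair consisting of $B_\eta$ in the $i$-th factor and $B_{\eta'}$ in the $j$-th, with $i<j$, contributes $G_{\eta\eta'}(a_i+\dots+a_{j-1})$.

For $x<1/k$ the propagators are bounded on the contour, so (\ref{Dk}) converges absolutely. By (\ref{wave}), $D_k$ is $\theta^{2k\Delta}$ times a function analytic at $\theta=0$. The bound (\ref{bound}), proved in appendix \ref{app:bound}, then shows that $\sum_kD_k$ is the asymptotic expansion of $D$ to all orders.

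As $\theta\to0$ we have $P^{(h)}_l\to(2h)_l/l!$. Thus $\phi_+$ becomes the wave function of the primary times
\begin{equation}
\zeta=\sum_{l,\bar l}\psi_{l\bar l}\sqrt{\frac{(2h)_l(2\bar h)_{\bar l}}{l!\,\bar l!}}=\langle0|\cO(0,0)|\psi\rangle .
\end{equation}
The coefficient of $\theta^{2k\Delta}$ in $D_k$ is therefore $|\zeta|^{2k}$ times that of the primary. For $k=2$ and the states $|l,0\rangle$, this is the descendant factor found in \cite{BDD}.

\subsection{The primary state}

For the primary, (\ref{wdef}) and (\ref{Gdef}) give
\begin{equation}\label{Gprim}
G_{\eta\eta'}(a)=\left[\frac{\sin\theta}{\sin\big(\pi a+\frac12(\eta-\eta')\theta\big)}\right]^{2\Delta}.
\end{equation}
At second order $C_2=G_{++}G_{--}+G_{+-}G_{-+}$. Setting $\pi a=\frac\pi2+iy$,
\begin{equation}\label{D2}
D_2=\frac{\sin^{4\Delta}\theta}4\int_{-\infty}^\infty\frac{dy}{\cosh^2y}\left[\frac1{\cosh^{4\Delta}y}+\frac1{(\cosh^2y-\sin^2\theta)^{2\Delta}}\right].
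\end{equation}
We expand in $\sin^2\theta$ and use $\int dy\,\cosh^{-2\nu}y=\sqrt\pi\,\Gamma(\nu)/\Gamma(\nu+\frac12)$. The series sums to the hypergeometric term in (\ref{new}).

At third order there are eight pairings. By (\ref{Gprim}), their sum divided by $\sin^{6\Delta}\theta$ is even in $\theta$. Appendix \ref{app:cubic} gives
\begin{equation}\label{D3}
D_3=-\frac{2^{6\Delta+1}\,\Gamma(\Delta+\frac12)^3}{3\pi\,\Gamma(3\Delta+\frac32)}\,\sin^{6\Delta}\theta\;\big[1+O(\theta^2)\big].
\end{equation}
By (\ref{bound}) with $N=2$, the remainder is $O(\theta^{8\Delta})$. Since $8\Delta>6\Delta+2$, we arrive at (\ref{new}).

\section{Light and heavy vectors}\label{sec:limits}

In this section the limit $c\to\infty$ has already been taken. We need a simple bound on $Q$ in the free theory. Let $f$ be the wave function $\psi(\bp)$ restricted to $\omega<\Lambda$. There is an operator $Y$, linear in the oscillators of the opposite wedge, with $Y\Omega=f$ and $\|Y^\dagger\Omega\|=\|e^{\pi\omega}f\|$. Wick's theorem gives $\|Y^\dagger\psi\|^2\le\|f\|^2+2\|e^{\pi\omega}f\|^2$. Then (\ref{varY}) implies
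\begin{equation}\label{freetail}
Q(s)\le\int_{\omega>\Lambda}d^2p\,|\psi|^2+\frac1s\Big(1+2\int_{\omega<\Lambda}d^2p\,e^{2\pi\omega}|\psi|^2\Big).
\end{equation}

\subsection{The massless limit}

As $M\to0$, the coefficients in (\ref{modesum}) with $\bar l\ge1$ vanish as $\sqrt M$. So $\cO$ becomes a chiral current $J$ of weights $(1,0)$. The states with $\bar l\ge1$ are created instead by $\Phi=M^{-1/2}\partial_{\bar v}\cO$. For these states
\begin{equation}
\frac{\bar h+\bar l}{\sqrt M}\sqrt{\frac{(M)_{\bar l}}{\bar l!}}\ \longrightarrow\ \sqrt{\bar l}=\sqrt{\frac{(2)_{\bar l-1}}{(\bar l-1)!}} ,
\end{equation}
while $\langle\cO\Phi\rangle=O(\sqrt M)$. Hence $\Phi$ becomes an independent generalized free field of weights $(1,1)$, which is dual to a massless scalar. The mode sums have polynomially bounded coefficients, so the convergence holds in the sense of distributions.

Both limiting fields have the Araki-Woods form (\ref{AW}). The proof of (\ref{pointwise}) therefore applies with $M\to0$ in place of $c\to\infty$, using polynomials in $\cO$ and $\Phi$. To control large $s$, put $\Lambda=(\log s)/4\pi$ in (\ref{freetail}). For $s>1$ this gives
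\begin{equation}
Q(s)\le\frac{16\pi^2\langle\omega^2\rangle}{\log^2s}+\frac3{\sqrt s}.
\end{equation}
The moment $\langle\omega^2\rangle$ stays bounded as $M\to0$, since $\omega$ is a fixed linear combination of $L_{0,\pm1}$ and $\bar L_{0,\pm1}$. So $D$ converges. The modular energies of the states $|l,\bar l\rangle$ converge as well.

We conclude that, for every interval, the FLM entropy of $|l,0\rangle$ tends to the entropy of the level $l$ descendant of $J$. For $l=0$ this is (\ref{digamma}). When $\bar l\ge1$, the entropy of $|l,\bar l\rangle$ tends to that of the level $(l,\bar l-1)$ descendant of the scalar. For example, the limit for $|0,1\rangle$ is given by (\ref{new}) with $\Delta=2$. These states have no counterpart in pure Chern-Simons theory.

Equation (\ref{digamma}) provides an independent check of both new terms in (\ref{new}). The asymptotic series of the digamma function gives
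\begin{equation}
D=\frac8{15}\sin^4\theta-\frac{16}{45}\sin^6\theta+\cdots .
\end{equation}
At $\Delta=1$, the coefficient of $\sin^6\theta$ is $\frac{16}{35}$ in $D_2$ and $-\frac{256}{315}$ in $D_3$. Their sum is indeed $-\frac{16}{45}$.

\subsection*{Relation to the Chern-Simons edge modes}

At $\Delta=1$, (\ref{Kprim}) equals $2(1-\theta\cot\theta)$. The area shift of the primary thus vanishes, and all of (\ref{digamma}) is bulk entropy.

We can also see which modes carry it. In the states $|l,0\rangle$, the distribution of $\bar p$ has generating function $[\sin\theta/\sin(\theta+\kappa/2)]^M$, which tends to one. So the wave function concentrates on the line $\bar p=0$, where frequency equals momentum. What survives is a single chiral tower with arbitrary $\omega$, and at $M=0$ the field equation makes these modes flat connections.

We interpret this tower as the chiral edge theory used in \cite{BIK}. On this reading the two calculations do not conflict. The edge modes of the topological theory are the limit of the bulk modes with $\bar p=0$, whereas the sector that was found not to contribute in \cite{BDD} has $\omega=0$.

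\subsection{The limit of large mass}

Take the primary with $\theta<\pi/2$. Intervals longer than half the circle follow from purity. By (\ref{Zdef}), the frequency has probability density $(2\sin\theta)^{2\Delta}e^{(2\theta-\pi)\omega}w_\Delta(\omega)$. At $\omega=\Delta y$, Stirling's formula turns this into $e^{-\Delta g(y)+O(\log\Delta)}$, with
\begin{equation}\label{gdef}
g(y)=(\pi-2\theta)y+2y\arctan y-\log(1+y^2)-2\log\sin\theta .
\end{equation}
Since $g(0)>0$ and $g'<2\pi-2\theta$, the equation $g(y)=2\pi y$ has a unique positive root $y_*$. At this frequency the occupation due to the particle equals the thermal occupation $e^{-2\pi\omega}$, to exponential accuracy.

The function $2g(y)-2\pi y$ has its minimum at $y=\tan\theta$, where
\begin{equation}\label{gtan}
g(\tan\theta)=\pi\tan\theta+2\log\cot\theta .
\end{equation}
The minimum value is $4\log\cot\theta$, which is the decay rate of $D_2$ in (\ref{D2}). By (\ref{gtan}), $\tan\theta\le y_*$ exactly when $\theta\le\theta_c$. In that range the dominant modes are only weakly perturbed. For $\theta>\theta_c$ they are not, and the modes at $y_*$ take over.

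Appendix \ref{app:heavy} proves (\ref{rate}) by matching upper and lower bounds. For $\theta>\theta_c$ we have $2\pi y_*=2g(y_*)-2\pi y_*>4\log\cot\theta$. The rate is therefore non-analytic at $\theta_c$, and beyond this point $D_2$ overestimates $D$ by a factor exponential in $M$.

\section{Conclusions}\label{sec:concl}

We have shown that the FLM formula holds at order $G_N^0$ for all finite superpositions of single-particle states of the massive Chern-Simons field, on intervals of any length. The two variational principles and the bound (\ref{tail}) take the place of the continuation in the replica index. We also obtained the short interval expansion to all orders with an error bound, the massless limit, and the decay rate at large mass.

We have not found a closed form for $D$ at general $M$ and $x$. It is determined by (\ref{DQ}), and trial polynomials in (\ref{varY}) and (\ref{varX}) bound its integrand from both sides to any accuracy. Our argument also gives no rate of convergence in $c$, so it does not reach the $1/c$ corrections studied in \cite{BC}.

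The arguments of section \ref{sec:cft} and the expansion (\ref{Dk}) use only the weights $(h,\bar h)$. They apply equally to the scalar states of \cite{BIL,CDD}. A natural next case is the massive graviton, for which the area term needs a separate analysis.

\appendix

\section{The remainder bound}\label{app:bound}

\subsection*{Finite dimensions}

Let $\sigma>0$ and $\sigma+\delta\rho\ge0$ be finite density matrices, and set $R=(\sigma+\xi\,\delta\rho+s)^{-1}$ for $0\le\xi<1$. For $k=2N$, the trace in (\ref{Fk}) is the Schatten norm $\|R^{1/2}\delta\rho\,R^{1/2}\|_{2N}^{2N}$, which is non-negative.

Since $\sigma+\xi\,\delta\rho\ge(1-\xi)\sigma$, we have $R\le R'=((1-\xi)\sigma+s)^{-1}$. Hence $R^{1/2}=E\,R'^{1/2}$ with $\|E\|\le1$, and replacing $R$ by $R'$ cannot decrease the norm. Rescaling $s\to(1-\xi)s$ gives
\begin{equation}
0\le F^{(2N)}(\xi)\le(1-\xi)^{1-2N}F^{(2N)}(0).
\end{equation}
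Taylor's theorem then yields
\begin{equation}
0\le D-\sum_{k=2}^{2N-1}D_k=\int_0^1d\xi\,\frac{(1-\xi)^{2N-1}}{(2N-1)!}F^{(2N)}(\xi)\le\frac{F^{(2N)}(0)}{(2N-1)!}=2N\,D_{2N}.
\end{equation}

\subsection*{The continuum limit}

Divide the region $2^{-L}\le\omega\le2^L$, $|q|\le2^L$ into squares of side $2^{-L}$. Let $b_\nu$ be the normalized average of $b_\bp$ over the square $\nu$. The vacuum restricts to a product of thermal states of these oscillators, with frequencies $\omega_\nu$ in the range of each square.

The unit vectors $e_\nu\propto b^\dagger_\nu|0\rangle$ and $e_{-\nu}\propto b_\nu|0\rangle$ are supported on the square and on its reflection, so they are orthonormal. Write
\begin{equation}
\psi=\sum_\nu\big(\psi_\nu e_\nu+\psi_{-\nu}e_{-\nu}\big)+\psi_\perp=\mathcal A_L\Omega+\psi_\perp ,
\end{equation}
with $\mathcal A_L$ linear in the $b_\nu$ and $b_\nu^\dagger$. The vector $\psi_\perp$ has no contraction with these oscillators. The restricted state is therefore $\mathcal A_L\sigma\mathcal A_L^\dagger+\|\psi_\perp\|^2\sigma$. This has exactly the form (\ref{Vdef}), with the integral (\ref{Gdef}) replaced by a sum over squares.

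Next let $\Pi$ project onto total occupation below a cutoff. Restrict to the finite-dimensional algebra consisting of operators on the range of $\Pi$ and multiples of $1-\Pi$. The inequality holds on this algebra. Since $\Pi$ commutes with $\sigma$, the restriction replaces $V$ by $\Pi V\Pi$ together with its mean value on the range of $1-\Pi$. Because $V$ is quadratic and $\sigma$ decays geometrically, $C_k$ converges uniformly on the contour when this cutoff is removed.

Finally let $L\to\infty$. We have $|\psi_\nu|^2\le\int_\nu|\psi|^2$. For $x<1/k$ the discrete propagators are thus uniformly bounded on the contour and converge to (\ref{Gdef}). So $D_k$ converges to (\ref{Dk}). In both limits the algebras increase and generate the limiting algebra, so the relative entropies converge by Araki's martingale theorem \cite{Araki}. This proves (\ref{bound}).

For $N=1$ the argument applies to any normalized single-particle vector with $\phi_+\in L^2$. On the contour $|C_2|\le2\|\phi_+\|^4$, and $\int\frac{da}{2\pi i}\frac{\pi^2}{\sin^2\pi a}=1$. Hence
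\begin{equation}\label{simple}
D\le2\Big(\int d^2p\;e^{\pi\omega}|\psi|^2\Big)^2 .
\end{equation}

\section{The cubic integral}\label{app:cubic}

At leading order the eight pairings in $C_3$ are equal. With $\nu=\Delta+\frac12$,
\begin{equation}
D_3\simeq-\frac83\,I\,\sin^{6\Delta}\theta,\qquad I=\pi^3\int\frac{da_1\,da_2}{(2\pi i)^2}\prod_{j=1}^3(\sin\pi a_j)^{-2\nu}.
\end{equation}
Put $z_j=\cot\pi a_j$ for $j=1,2$. Then $\sin\pi a_3=(z_1+z_2)\sin\pi a_1\sin\pi a_2$, and
\begin{equation}
I=\pi\int_{-i}^i\int_{-i}^i\frac{dz_1\,dz_2}{(2\pi i)^2}\,\frac{[(1+z_1^2)(1+z_2^2)]^{2\nu-1}}{(z_1+z_2)^{2\nu}},
\end{equation}
along arcs in the right half plane. Write $(z_1+z_2)^{-2\nu}=\Gamma(2\nu)^{-1}\int_0^\infty ds\,s^{2\nu-1}e^{-s(z_1+z_2)}$. Each $z_j$ integral becomes Poisson's integral for a Bessel function. What remains is a Weber-Schafheitlin integral \cite{DLMF}:
\begin{equation}
I=2^{4\nu-3}\,\Gamma(2\nu)\int_0^\infty\frac{ds}{s^{2\nu}}\,J_{2\nu-\frac12}(s)^2
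=\frac{2^{2\nu-3}\,\Gamma(2\nu)^2\,\Gamma(\nu)}{\Gamma(\nu+\frac12)^2\,\Gamma(3\nu)}
=\frac{2^{6\Delta}\,\Gamma(\Delta+\frac12)^3}{4\pi\,\Gamma(3\Delta+\frac32)} .
\end{equation}
This gives (\ref{D3}).

\section{Bounds at large mass}\label{app:heavy}

\subsection*{Lower bound on $D$}

Fix $y>0$. Keep only the oscillator whose profile is $\psi(\bp)$ restricted to $\Delta y<\omega<\Delta y+1$. Its vacuum occupation $n$ is of order $e^{-2\pi\Delta y}$. By (\ref{bogo}), the particle raises the mean occupation by an amount $\delta n$ with $e^{-\Delta g(y)+O(\log\Delta)}\le\delta n\le1+2n$.

Restriction cannot increase relative entropy. At fixed mean occupation, the relative entropy to a thermal state is smallest for another thermal state. Therefore
\begin{equation}
D\ge\int_n^{n+\delta n}dn'\,\frac{n+\delta n-n'}{n'(1+n')}\ge\frac{\delta n^2}{2(n+\delta n)(1+n+\delta n)} .
\end{equation}
It follows that $\limsup(-\Delta^{-1}\log D)\le\max\{g(y),\,2g(y)-2\pi y\}$. Choosing $y=\tan\theta$ for $\theta\le\theta_c$, and $y=y_*$ otherwise, gives the right side of (\ref{rate}).

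\subsection*{Upper bound on $D$}

Equations (\ref{simple}) and (\ref{Zdef}) give $D\le2\tan^{4\Delta}\theta$. This settles the case $\theta\le\theta_c$.

Now let $\theta>\theta_c$, and set $\mathcal E=e^{-2\pi\Delta y_*}$ and $\kappa=g'(y_*)=\pi-2\theta+2\arctan y_*$. Since $y_*<\tan\theta$, we have $0<\kappa<\pi$. Substitution in (\ref{Zdef}) gives $Z(\kappa)=e^{\kappa\Delta y_*}\mathcal E$. Hence
\begin{equation}\label{chernoff}
\int_{\omega>\Delta y_*}d^2p\,|\psi|^2\le\mathcal E,\qquad
\int_{\omega<\Delta y_*}d^2p\;e^{\pi\omega}|\psi|^2\le\mathcal E^{1/2}.
\end{equation}
Let $\tilde\psi$ be the normalized restriction of $\psi$ to $\omega<\Delta y_*$. By (\ref{simple}) and (\ref{chernoff}), its relative entropy is $O(\mathcal E)$.

We compare the states using the Hellinger metric $H$. For density matrices it is $\|\rho_1^{1/2}-\rho_2^{1/2}\|_2$, and in general it is the distance between representatives in the natural cone. It obeys
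\begin{equation}
H(\psi,\Omega)^2=\int(\sqrt\lambda-1)^2d\mu\le D,\qquad H(\psi,\tilde\psi)^2\le2\big(1-|\langle\psi|\tilde\psi\rangle|^2\big).
\end{equation}
The first inequality follows from $(\sqrt\lambda-1)^2\le\lambda\log\lambda-\lambda+1$, and the second is due to Raggio \cite{Raggio}. Apply the first to $\tilde\psi$, and bound the second by $2\mathcal E$ using (\ref{chernoff}). The triangle inequality then gives $H(\psi,\Omega)^2=O(\mathcal E)$.

To return to $D$, use $(\sqrt\lambda+1)^2\le(1+s^{-1})(s+\lambda)$, which implies
\begin{equation}
Q(s)-\frac1{1+s}=\frac{s^2}{(1+s)^2}\int\frac{(\lambda-1)^2}{s+\lambda}\,d\mu\le\frac s{1+s}\,H(\psi,\Omega)^2 .
\end{equation}
For large $s$, take $e^{\pi\Lambda}=\sqrt s$ in (\ref{freetail}) and bound both integrals using $Z(\pi)$. This gives $Q(s)\le s^{-1}+3s^{-1/2}\tan^{2\Delta}\theta$. Splitting (\ref{DQ}) at $s=T$, we obtain
\begin{equation}
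D\le H(\psi,\Omega)^2\log(1+T)+T^{-1}+6\,T^{-1/2}\tan^{2\Delta}\theta .
\end{equation}
With $T=e^{C\Delta}$ and $C$ large enough, $D=O(\Delta\,\mathcal E)$. This completes the proof of (\ref{rate}).

\end{document}
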